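# A short proof of Shargorodsky's theorem on essential norms of Toeplitz operators, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shargorodsky proved that a Toeplitz operator on $H^p$ with symbol $a\in C+H^\infty$ has essential norm at most $2^{|1-2/p|}\|a\|_\infty$, and that the constant cannot be replaced by $1$ when $p\ne2$. We derive both statements from one elementary fact: every power of the backward shift $B$ has essential norm exactly $\|B\|$. The proof uses no approximation properties of Banach spaces and no Fredholm theory. It also shows that the best constant is $\|B\|$.

## 1. Introduction

Let $1<p<\infty$, and let $\sigma$ be normalized Lebesgue measure on the unit circle $\mathbb T$. Let $H^p\subset L^p(\sigma)$ be the Hardy space and $P:L^p\to H^p$ the Riesz projection. For $a\in L^\infty$, the Toeplitz operator on $H^p$ is $T(a)f=P(af)$. The backward shift is $B=T(\bar z)$, so $Bf=(f-f(0))/z$. Its norm $\beta_p=\|B\|$ is the least constant in the inequality
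$$
\|f-f(0)\|_p\le\beta_p\|f\|_p,\qquad f\in H^p. \tag{1}
$$

Let $U$ be the closed unit ball of $H^p$. For a bounded operator $A$ on $H^p$, put

- $\|A\|_e=\inf\{\|A-K\|: K\text{ compact}\}$,
- $\|A\|_\chi=\inf\{\rho: A(U)\text{ is covered by finitely many balls of radius }\rho\}$,
- $\|A\|_m=\inf\{\|A|_M\|: M\text{ a closed subspace of finite codimension}\}$.

Since $K(U)$ is totally bounded for compact $K$, we have $\|A\|_\chi\le\|A\|_e\le\|A\|$.

### Known results

Böttcher, Krupnik and Silbermann [BKS] asked whether $\|T(a)\|_e=\|a\|_\infty$ for all continuous $a$. Shargorodsky answered as follows.

**Theorem S** ([S, Theorems 4.1 and 5.1]). *For $a\in C+H^\infty$,*
$$
\|T(a)\|_m=\|a\|_\infty\le\|T(a)\|_e\le2^{|1-2/p|}\|a\|_\infty .
$$
*Moreover $\|B\|_\chi=\|B\|_e=\|B\|$, and this number exceeds $1$ if $p\neq2$.*

The proof in [S] has the following parts.

- A general theorem bounds $\|A\|_e$ in terms of $\|A\|_m$ on Banach spaces with the dual compact approximation property.
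- This property is verified for $H^p$ using Fejér means and their adjoints.
- The bound $\|T(a)\|_m\ge\|a\|_\infty$ is deduced from the spectral inclusion theorem for Toeplitz operators and the Lebow–Schechter bound for the essential spectral radius.
- The lower bound for $\|B\|_\chi$ is a duality argument, and $\|B\|>1$ is quoted from [BKS].

Karlovych and Shargorodsky [KS1, KS2, KS3] later studied these questions on other Hardy spaces. I know of no simpler proof of Theorem S in the literature. The best upper constant I know of is $\min\{2^{|1-2/p|},1/\sin(\pi/p)\}$, recorded in [KS3]. For the current state of knowledge about $\beta_p$, see [ABL].

### What is new

We give a direct proof of the following theorem, which contains Theorem S.

**Theorem 1.** *Let $1<p<\infty$.*

**(a)** *$\|B^n\|_\chi=\|B^n\|_e=\beta_p$ for every $n\ge1$.*

**(b)** *$\|T(a)\|_m=\|a\|_\infty\le\|T(a)\|_e\le\beta_p\|a\|_\infty$ for every $a\in C+H^\infty$.*

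**(c)** *$\beta_p\le2^{|1-2/p|}$, and $\beta_p>1$ if $p\ne2$.*

By (a), the constant in (b) is attained at $a=\bar z$. For example, on $H^4$ the constant $\sqrt2$ of Theorem S is replaced by the optimal constant $\beta_4=((1+\sqrt5)/2)^{1/4}\approx1.128$, a value computed in [BL].

To my knowledge, part (a) for $n\ge2$, the sharp constant in (b), and Lemma 2 below are new. Lemma 2 also answers questions raised in [KS2]; see Section 3. Part (c) is known, and we prove it to keep the paper self-contained.

Apart from basic measure theory and functional analysis, we use only the density of polynomials, the boundedness of $P$ and, in (c), the Riesz–Thorin theorem.

Several ideas are borrowed. The factorization $T(\bar z^nh)=B^nT(h)$ was used for this problem in [BKS]; see also [KS3]. Testing $f(z^N)$ against polynomial centres, and restricting to $z^nH^p$, come from [S]. Testing a Toeplitz operator on $z^kq$ is classical. In (c), the interpolation argument is that of [F] and [S], and the test function is taken from [ABL].

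## 2. Proof of Theorem 1

For $0\le r<1$ let
$$
D_rf(z)=f(rz)=\sum_{k\ge0}r^k\hat f(k)z^k .
$$
Since $|\hat f(k)|\le\|f\|_p$, this is a norm-convergent series of rank-one operators. Hence $D_r$ is compact on $H^p$. The key point is that $f(0)$ can be replaced by $D_rf$ in (1) at no cost.

**Lemma 2.** *$\|f-D_rf\|_p\le\beta_p\|f\|_p$ for all $f\in H^p$ and $0\le r<1$.*

*Proof.* We may assume that $f$ is a polynomial. Put $s=\sqrt r$ and $\varphi(\zeta)=(s+\zeta)/(1+s\zeta)$. Then $|\varphi|=1$ on $\mathbb T$ and $\varphi(0)=s$. The mean value property gives $\int\overline{\varphi}^{\,k}\,d\sigma=s^k$ for $k\geq 0$, so
$$
f(rz)=\int f\big(sz\overline{\varphi(\zeta)}\big)\,d\sigma(\zeta).
$$
Therefore
$$
\begin{aligned}
\|f-D_rf\|_p^p
&\le\iint\big|f(z)-f\big(sz\overline{\varphi(\zeta)}\big)\big|^p\,d\sigma(z)\,d\sigma(\zeta)\\
&=\iint\big|f(w\varphi(\zeta))-f(sw)\big|^p\,d\sigma(w)\,d\sigma(\zeta)\\
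&\le\beta_p^p\iint\big|f(w\varphi(\zeta))\big|^p\,d\sigma(w)\,d\sigma(\zeta)=\beta_p^p\|f\|_p^p .
\end{aligned}
$$
The first inequality is Jensen's. Both equalities use the rotation $z=w\varphi(\zeta)$ for fixed $\zeta$. The second inequality is (1), applied for fixed $w$ to the function $\zeta\mapsto f(w\varphi(\zeta))$, whose value at $0$ is $f(sw)$. ∎

### Proof of (a)

We use the identity
$$
z^nB^ng=g-\sum_{k=0}^{n-1}\hat g(k)z^k,\qquad g\in H^p. \tag{2}
$$

*Upper bound.* Take $g=f-D_rf$ in (2). Since $\hat g(k)=(1-r^k)\hat f(k)$, Lemma 2 gives
$$
\|B^n-B^nD_r\|\le\beta_p+\sum_{k=0}^{n-1}(1-r^k).
$$
As $B^nD_r$ is compact, letting $r\to1$ yields $\|B^n\|_e\le\beta_p$.

*Lower bound.* Let $\rho>\|B^n\|_\chi$. Since polynomials are dense, $B^n(U)$ is covered by finitely many balls of radius $\rho$ whose centres are polynomials, say of degree at most $d$. Fix $N>n+d$.

Let $f\in U$ and $F(z)=f(z^N)$. The map $z\mapsto z^N$ preserves $\sigma$, so $F\in U$. By (2), one of the centres $\psi$ satisfies
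$$
\|F-f(0)-z^n\psi\|_p=\|B^nF-\psi\|_p\le\rho .
$$
Average the function on the left over the rotations $z\mapsto\omega z$ with $\omega^N=1$. This does not increase its norm. It fixes $F-f(0)$, and it annihilates $z^n\psi$, whose frequencies lie in $\{1,\dots,N-1\}$. Thus
$$
\|f-f(0)\|_p=\|F-f(0)\|_p\le\rho .
$$
Hence $\beta_p\le\|B^n\|_\chi\le\|B^n\|_e\le\beta_p$. ∎

### Proof of (b)

Both $\|\cdot\|_e$ and $\|\cdot\|_m$ are $1$-Lipschitz in the operator norm, and $\|T(a)-T(b)\|\le\|P\|\,\|a-b\|_\infty$. So every quantity in (b) is continuous in $a\in L^\infty$. Approximating the continuous part of $a$ by trigonometric polynomials, we may assume that $a=\bar z^nh$ with $h\in H^\infty$ and $n\ge1$.

*Upper bounds.* We have $T(a)f=B^n(hf)$, so (a) gives
$$
\|T(a)\|_e\le\|B^n\|_e\|h\|_\infty=\beta_p\|a\|_\infty .
$$
Also $T(a)f=af$ on the subspace $z^nH^p$, which has codimension $n$. Hence $\|T(a)\|_m\le\|a\|_\infty$.

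*Lower bounds.* Let $q$ be a trigonometric polynomial and put $g_k=z^kq$. For large $k$ we have $g_k\in z^nH^p$, so
$$
\|g_k\|_p=\|q\|_p,\qquad \|T(a)g_k\|_p=\|aq\|_p .
$$
By the Riemann–Lebesgue lemma, $g_k\to0$ weakly. Thus $\|Kg_k\|_p\to0$ for every compact $K$, and
$$
\|aq\|_p\le\|T(a)-K\|\,\|q\|_p .
$$
If $M$ is a closed subspace of finite codimension, let $Q$ be a bounded finite-rank projection with kernel $M$. Then $g_k-Qg_k\in M$ and $\|Qg_k\|_p\to0$, so likewise
$$
\|aq\|_p\le\|T(a)|_M\|\,\|q\|_p .
$$
Trigonometric polynomials are dense in $L^p$, where multiplication by $a$ has norm $\|a\|_\infty$. Hence $\|T(a)\|_e$ and $\|T(a)\|_m$ are both at least $\|a\|_\infty$. ∎

### Proof of (c)

The map $f\mapsto f-\hat f(0)$ has norm $1$ on $L^2$ and norm at most $2$ on $L^1$ and $L^\infty$. The Riesz–Thorin theorem gives $\beta_p\le2^{|1-2/p|}$.

For real $c$ and small $t>0$, let $f=z+t(z^2+c)$. On $\mathbb T$ we have $|f|=|1+u|$ with $u=t(z+c\bar z)$. Integrating the expansion
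$$
|1+u|^p=1+p\operatorname{Re}u+\frac{p^2}{4}|u|^2+\frac{p(p-2)}4\operatorname{Re}(u^2)+O(|u|^3)
$$
gives
$$
\|f\|_p^p=1+\frac{t^2}{4}\big(p^2+p^2c^2+2p(p-2)c\big)+O(t^3).
$$
Subtracting $f(0)$ from $f$ replaces $c$ by $0$. So for $c=(2-p)/p$,
$$
\|f-f(0)\|_p^p-\|f\|_p^p=\frac{(p-2)^2}{4}\,t^2+O(t^3).
$$
If $p\ne2$, this is positive for small $t$, and so $\beta_p>1$. ∎

This completes the proof of Theorem 1, and hence of Theorem S.

## 3. Complements

Nothing in this section is needed for the proof above.

### The approximation constants of $H^p$

Let $M(H^p)$ be the infimum of the constants $C$ with the following property: for each finite set $\mathcal F\subset H^p$ and each $\varepsilon>0$, there is a compact operator $K$ on $H^p$ with $\|I-K\|\le C$ and $\|f-Kf\|_p<\varepsilon$ for all $f\in\mathcal F$. Define $M^*(H^p)$ in the same way, with $\mathcal F\subset(H^p)^*$ and the condition $\|\ell-K^*\ell\|<\varepsilon$ for $\ell\in\mathcal F$.

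In [S] both constants are shown to be at most $2^{|1-2/p|}$. Karlovych and Shargorodsky [KS2, Section 5] asked for their exact values, and in particular whether $M(H^p)=\beta_p$. They also asked for the norm of $I-D_r$ on $H^p$.

**Corollary 3.** *For $1<p<\infty$ and $0\le r<1$,*
$$
M(H^p)=M^*(H^p)=\|I-D_r\|=\beta_p .
$$

*Proof.* By Lemma 2, $\|I-D_r\|\le\beta_p$. As $r\to1$, we have $D_r\to I$ on monomials and $D_r^*\to I$ on the functionals $f\mapsto\hat f(k)$. These span dense subspaces of $H^p$ and $(H^p)^*$, the latter because trigonometric polynomials are dense in $L^{p/(p-1)}$. So both convergences are strong, and all three quantities are at most $\beta_p$.

Conversely, let $K$ be compact and put $\lambda=(K1)(0)$. Let $E_N$ denote averaging over rotations by $N$th roots of unity. It is a contraction, and $E_Ng\to g(0)$ in $H^p$ for every $g\in H^p$, since this holds for polynomials.

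For a polynomial $f$, the functions $F_N(z)=f(z^N)$ tend weakly to $f(0)$. Hence $KF_N\to f(0)K1$ and $E_NKF_N\to\lambda f(0)$ in norm. It follows that
$$
\|I-K\|\,\|f\|_p\ge\|E_N(I-K)F_N\|_p=\|F_N-E_NKF_N\|_p\longrightarrow\|f-\lambda f(0)\|_p .
$$
Thus $\|I-K\|\ge\beta_p-|1-\lambda|$.

For $K=D_r$ we have $\lambda=1$. In general, let $\delta(f)=f(0)$. Each of the conditions $\|1-K1\|_p<\varepsilon$ and $\|\delta-K^*\delta\|<\varepsilon$ implies $|1-\lambda|<\varepsilon$. This proves the three lower bounds. ∎

The proof of Lemma 2 and the argument for $M(H^p)$ also apply when $p=1$. Since $\beta_1=2/\sqrt3$ by [BrS], we obtain $M(H^1)=2/\sqrt3$.

### Abstract Hardy spaces

Section 6 of [S] extends Theorem S to the spaces $H[X]=X\cap H^1$, where $X$ is a Banach function space in the sense of [BeS]. Our argument gives both of these extensions.

First let $X$ be separable and rearrangement-invariant. Then polynomials are dense in $H[X]$, and rotations and the maps $f\mapsto f(z^N)$ are isometries. The proof of the lower bound in (a) applies unchanged and gives $\|B\|_\chi=\|B\|_e=\|B\|$.

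Next let $X$ be reflexive and rotation-invariant, with associate space $X'$. Let $w>0$ satisfy $w\in X$ and $1/w\in X'$. Suppose that $P$ is bounded on the space $X(w)$ with norm $\|wf\|_X$.

Since $D_r$ is an average of rotations against the Poisson kernel, $\|I-D_r\|\le2$ on $H[X]$. The proof of the upper bound in (a) then gives $\|B^n\|_e\le2$ on $H[X]$.

Let $W$ be the outer function with $|W|=w$, so that $W,1/W\in H^1$. An integrable product of two $H^1$ functions lies in $H^1$ [D, Theorem 2.11]. Hence multiplication by $W$ maps $H[X(w)]$ isometrically onto $H[X]$. The operators $W^{-1}B^nW$ and $B^n$ agree on $z^nH[X(w)]$, so their difference has finite rank. Thus $\|B^n\|_e\le2$ on $H[X(w)]$ too.

Finally, $X(w)$ is a reflexive Banach function space, so trigonometric polynomials are dense in it and its dual is contained in $L^1$. The proof of (b) therefore gives, on $H[X(w)]$,
$$
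\|T(a)\|_m=\|a\|_\infty\le\|T(a)\|_e\le2\|a\|_\infty,\qquad a\in C+H^\infty .
$$
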